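\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\Oo}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Viscoelasticity with singular kernels]{Blow-up for nonlinear viscoelasticity with singular memory kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider the equations of nonlinear viscoelasticity with a memory kernel which is integrable and nonincreasing, but may be unbounded at the origin. Such kernels can smooth out discontinuities in the linearized problem, and the question whether they also keep large nonlinear motions smooth goes back to the 1980s. We show that they do not. In one space dimension, solutions with suitable smooth data break down in finite time for every such kernel and every nonlinear instantaneous stress law. For a class of hardening materials we prove that the singularity is a gradient catastrophe at arbitrarily small amplitude. In two or more dimensions we obtain blow-up, without symmetry, for a class of materials which includes frame-indifferent solids and fluids.

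\noindent{\bf AMS classification code}: 35 B 44, 35 R 09, 74 D 10, 35 L 67
\end{abstract}
\maketitle

\section{Introduction}
The standard model for the one-dimensional motion of a material with fading memory is
\begin{align}\label{1.1}
u_{tt}(x,t)=\varphi(u_x(x,t))_x-\int_0^t m(t-s)\,\psi(u_x(x,s))_x\dif s,\qquad x\in\R,\ t>0,
\end{align}
with initial condition
\begin{align}\label{1.2}
u(\cdot,0)=u_0,\qquad u_t(\cdot,0)=u_1,
\end{align}
see \cite{RHN}. Here $u$, $u_x$, $u_t$ are the displacement, the strain and the velocity, $\varphi$ is the instantaneous stress, and $m$ is the memory kernel. Throughout the paper,
\begin{align}\label{1.3}
m:(0,\infty)\to[0,\infty)\ \text{is nonincreasing},\qquad 0<a_0:=\int_0^\infty m(s)\dif s<\infty,
\end{align}
and we put $A(t):=\int_0^t m(s)\dif s$. The functions $\varphi,\psi\in C^2(J)$ are given on an open interval $J\ni0$ and satisfy
\begin{align}\label{1.4}
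\varphi(0)=\psi(0)=0,\qquad \varphi'>0,\qquad 0\le a_0\psi'\le\varphi'.
\end{align}
Thus the instantaneous modulus is positive, and it relaxes to a nonnegative equilibrium modulus $\varphi'-a_0\psi'$.

An exponential kernel gives a relaxation law of Maxwell type. The kernel is called \emph{singular} if $m(0+)=\infty$. Kernels behaving like $t^{-\alpha}$, $0<\alpha<1$, near the origin occur in the fractional Zener model and, with $\alpha=\frac12$, in the Doi--Edwards theory of polymer melts.

In $\R^n$ we study the single-integral law
\begin{align}\label{1.5}
u_{tt}=\di S,\qquad S(t)=DW_e(H(t))+\int_0^\infty m(s)\,D_1V\big(H(t),H(t-s)\big)\dif s
\end{align}
for $u:\R^n\times[0,T)\to\R^n$, where $H(t):=\nabla u(\cdot,t)$ for $t\ge0$ and $H(t):=0$ for $t<0$. The potentials are defined on an open set $\Oo\ni0$ of $n\times n$-matrices, and
\begin{align}\label{1.6}
0\le W_e\in C^2(\Oo),\qquad 0\le V\in C^2(\Oo\times\Oo),\qquad W_e(0)=0,\qquad V(H,H)=0.
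\end{align}
The instantaneous stored energy $W$ and the largest instantaneous wave speed $c$ at rest are given by
\begin{align}\label{1.7}
W:=W_e+a_0V(\cdot,0),\qquad c^2:=\max_{|\xi|=|\nu|=1}D^2W(0)[\xi\otimes\nu,\xi\otimes\nu].
\end{align}
For a differentiable function $f$ we write $f(a|b):=f(a)-f(b)-Df(b)(a-b)$. Then \eqref{1.1} is the special case $n=1$, $\Oo=J$ of \eqref{1.5} in which
\begin{align}\label{1.8}
W(w)=\int_0^w\varphi,\qquad \Pi(w):=\int_0^w\psi,\qquad W_e=W-a_0\Pi,\qquad V(w,w')=\Pi(w|w').
\end{align}

The free energy and the total energy density are
\begin{align}\label{1.9}
\Psi(t):=W_e(H(t))+\int_0^\infty m(s)\,V\big(H(t),H(t-s)\big)\dif s,\qquad e:=\tfrac12|u_t|^2+\Psi .
\end{align}
We call $u\in C^1(\R^n\times[0,T))$ an \emph{admissible solution} on $[0,T)$ if $\nabla u$ takes values in $\Oo$ and if \eqref{1.5} and
\begin{align}\label{1.10}
\partial_te-\di(S^Tu_t)\le-m(t)\,V(H,0)
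\end{align}
hold in the sense of distributions. Every $C^2$-solution is admissible, see Lemma \ref{le2.1}. Note that admissible solutions have, by definition, continuous strain and velocity.

For kernels which are smooth up to $t=0$, equation \eqref{1.1} is well understood. Small data lead to global smooth solutions, as shown by MacCamy \cite{Mac} and by Dafermos and Nohel \cite{DN}. Coleman and Gurtin \cite{CG} found that acceleration waves explode above a critical amplitude which is proportional to $m(0)$. Blow-up from smooth data was proved by Hattori \cite{Ha}, Dafermos \cite{Da86}, and Nohel and Renardy \cite{NR}, see also Rammaha \cite{Ram}. The proofs by characteristics rely on turning the memory into a term of lower order, with coefficients involving $m(0)$ and $m'$.

For singular kernels this reduction is lost, and the critical amplitude is formally infinite. Moreover, for kernels of type $t^{-\alpha}$ the linearized equation turns a jump into a $C^\infty$-front, although the speed of propagation is finite, see \cite{Re,HR85}. Hrusa and Renardy \cite{HR86} proved local existence for the nonlinear problem, and global existence for small data. For large data, global weak solutions were constructed for several models with singular kernels \cite{Lo,En,BBN}. Whether an integrable singular kernel prevents the breakdown of smooth solutions is a question from that period, cp.\ \cite{RHN,HNR}. To our knowledge it has remained open. The Burgers equation with fractional dissipation of order less than one does form shocks \cite{ADV,KNS}, but the proofs use scalar comparison arguments.

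We answer this question with an idea taken from the work of Hu and Racke \cite{HuRa} on compressible flows with Maxwell and Cattaneo relaxation. They combine finite propagation speed and an averaged momentum, following Sideris \cite{Si84,Si85}, with the entropy balance of the relaxed system. The entropy takes care of the relaxation variables, and no derivative of these variables has to be estimated. The last feature is what we need for singular kernels. With the free energy \eqref{1.9} in the role of the entropy, the kernel enters the estimates only through $a_0$ and $A(t)$.

In \cite{HuRa} the special form of the pressure gives a sign in the equation for the averaged momentum. No such sign is available for a general stress law. We therefore choose the averaged quantity so that it adds up with the energy to a relative energy in the sense of Dafermos \cite{Da79} and DiPerna \cite{Di79}, taken only over the region behind the wave fronts. This quantity is essentially nonnegative, but it leaks through the fronts at a fixed rate. For $n=1$ and without memory, the resulting inequality is the entropy consistency condition of Harten, Lax and van Leer \cite{HLL}, used here as an obstruction to continuity. In a related spirit, Sideris \cite{Si26} recently bounded the lifespan of those weak solutions of the Euler equations which do not outrun the speed of sound.

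To state the first result, let $(w_\pm,v_\pm)\in J\times\R$ and $c_\pm:=\sqrt{\varphi'(w_\pm)}$. Let $(w_*,v_*)$ be the solution of the two linear equations
\begin{align}\label{1.11}
v_\pm-v_*=\pm c_\pm(w_*-w_\pm).
\end{align}
Assuming $w_*\in J$, we define
\begin{align}\label{1.12}
\Gamma:=\sum_\pm c_\pm\Big(W(w_*|w_\pm)-\tfrac12c_\pm^2(w_*-w_\pm)^2\Big),\qquad
\Lambda:=\sum_\pm c_\pm\,\Pi(w_*|w_\pm)\ge0 .
\end{align}

\begin{theorem}\label{th1.1}
Assume \eqref{1.3} and \eqref{1.4}.

{\rm(i)} Let $\ell,L>0$, and suppose that $(u_0',u_1)$ equals $(w_-,v_-)$ on $[-L,0]$ and $(w_+,v_+)$ on $[\ell,\ell+L]$. If \eqref{1.1}, \eqref{1.2} has an admissible solution on $[0,T)$, where $2T\max\{c_-,c_+\}\le L$, then
\begin{align}\label{1.13}
\int_0^t\big(\Gamma-\Lambda A(s)\big)\dif s\le E_0:=\int_0^\ell\Big(\tfrac12(u_1-v_*)^2+W(u_0'|w_*)\Big)\dif x,\qquad 0\le t<T.
\end{align}

{\rm(ii)} If $\varphi$ is not linear, then for every $T>0$ there are $u_0,u_1\in C_c^\infty(\R)$, with $u_0'$ taking values in $J$, for which no admissible solution exists on $[0,T)$. If $\varphi''(0)\ne0$, one can take $u_0=0$ and $\|u_1\|_{L^\infty}$ arbitrarily small.
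\end{theorem}

No convexity or growth condition is imposed on $\varphi$. Like other results of Sideris type, Theorem \ref{th1.1} does not describe the singularity. We can describe it for MacCamy's model $\psi=\varphi$ with a hardening law such as $\varphi(w)=w+w^3$. The kernel is then required to be completely monotone, as the physical kernels mentioned above are.

\begin{theorem}\label{th1.2}
In addition to \eqref{1.3} and \eqref{1.4}, let $J=\R$, $\psi=\varphi\in C^\infty(\R)$, $w\varphi''(w)>0$ for $w\ne0$, and let $m$ be completely monotone. For $u_0,u_1\in C_c^\infty(\R)$, the problem \eqref{1.1}, \eqref{1.2} has a unique maximal solution $u\in C^2(\R\times[0,T_*))$ with $(u_x,u_t)\in L^\infty_{loc}([0,T_*);H^3)$. If $T_*<\infty$, then $u_x$ and $u_t$ are bounded on $\R\times[0,T_*)$, while
\begin{align}\label{1.14}
\limsup_{t\to T_*}\|(u_{xx},u_{xt})(\cdot,t)\|_{L^\infty}=\infty.
\end{align}
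For every $\delta>0$ there are data with $T_*\le1$ and $|u_x|+|u_t|\le\delta$ on $\R\times[0,T_*)$.
\end{theorem}

For $n\ge2$ we assume that, with $F:=I+H$ and constants $\mu,K>0$,
\begin{gather}
W(H)\ge\mu\dist^2(F,SO(n)),\label{1.15}\\
|DW_e(H)F^T|\le K(1+W_e(H)),\qquad |D_1V(H,H')F^T|\le K(1+V(H,H'))\label{1.16}
\end{gather}
for all $H,H'\in\Oo$. Condition \eqref{1.16} is the bound on the Kirchhoff stress discussed by Ball \cite{Ba}. Both conditions are compatible with frame indifference and with $W\to\infty$ as $\det F\to0$. Our nonlinearity assumption is that
\begin{align}\label{1.17}
\text{there are arbitrarily small $b\in\R^n$ such that}\quad W(b\otimes\nu)>\tfrac12c^2|b|^2\quad\text{for some unit vector }\nu.
\end{align}
It holds if $W\in C^3$ and the third derivative of $W$ at $0$ does not vanish in some direction $\xi\otimes\nu$ for which the maximum in \eqref{1.7} is attained. For isotropic solids this is the genuine nonlinearity of longitudinal waves, under which John \cite{Jo} proved blow-up of radial elastic waves. For the difficulties which several wave speeds cause in the absence of symmetry, see \cite{Sp}.

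\begin{theorem}\label{th1.3}
Let $n\ge2$, assume \eqref{1.3}, \eqref{1.6}, \eqref{1.15}--\eqref{1.17}, and let $B$ be the unit ball. For every $\delta>0$ there are $\bar u,\bar v\in C^\infty(\overline B;\R^n)$ and $\eps_0,C>0$, depending on $m$ only through $a_0$, with the following property. Let $u_0\in C^1(\R^n)$ and $u_1\in C^0(\R^n)$ vanish outside $B$, let $\nabla u_0$ take values in $\Oo$, and put
\begin{align}\label{1.18}
\eps:=\int_B\Big(\tfrac12|u_1-\bar v|^2+W(\nabla u_0|\nabla\bar u)\Big)\dif x.
\end{align}
If $\ell>0$ and $\eps+A(\ell)\le\eps_0$, and if \eqref{1.5} has an admissible solution on $[0,T)$ with initial data $(\ell u_0(x/\ell),u_1(x/\ell))$, then
\begin{align}\label{1.19}
T\le C\ell\,\big(\eps+A(\ell)\big).
\end{align}
There are $u_0,u_1\in C_c^\infty(B)$ with $|\nabla u_0|+|u_1|\le\delta$ for which $\eps$ is arbitrarily small.
\end{theorem}

Since $A(\ell)\to0$ as $\ell\to0$, this gives blow-up for every kernel satisfying \eqref{1.3}. Apart from their support, the data are restricted only by the integral \eqref{1.18}. In summary, no singularity of the kernel restores global regularity as long as $a_0<\infty$, that is, as long as the instantaneous modulus is finite.

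Section 2 contains the energy inequality and three further lemmas. Theorems \ref{th1.1}, \ref{th1.2} and \ref{th1.3} are proved in Sections 3, 4 and 5, respectively. Section 6 treats strong waves and states what is left open.

As to notation, $f*g(t)=\int_0^tf(t-s)g(s)\dif s$, and $\hat f$ is the Laplace transform. $D_1V$ is the derivative of $V$ in its first argument. For matrices, $P:Q=\sum_{i,j}P_{ij}Q_{ij}$ and $|P|^2=P:P$, and $(\nabla u)_{ij}=\partial_ju_i$. The Sobolev spaces based on $L^2$ are denoted by $H^1,H^2,H^3$. We always write $v:=u_t$, and $w:=u_x$ if $n=1$.

\section{Energy inequality and some preliminary lemmas}
Splitting the integrals in \eqref{1.5} and \eqref{1.9} at $s=t$ gives
\begin{align}
\Psi&=W(H)-A(t)V(H,0)+M,\qquad M:=\int_0^tm(s)\,V\big(H(t),H(t-s)\big)\dif s\ge0,\label{2.1}\\
S&=DW(H)-A(t)D_1V(H,0)+\int_0^tm(s)\,D_1V\big(H(t),H(t-s)\big)\dif s.\label{2.2}
\end{align}
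Hence $\Psi$ and $S$ are continuous if $u\in C^1$. By mollification, \eqref{1.10} may therefore be integrated over truncated cones and trapezoids by means of the divergence theorem. We also note that $DW_e(0)=0$ and $D_1V(H,H)=0$, by \eqref{1.6}.

\begin{lemma}\label{le2.1}
Every $C^2$-solution of \eqref{1.5} satisfies \eqref{1.10}.
\end{lemma}
\begin{proof}
We have $\partial_t\frac12|v|^2=\di(S^Tv)-S:H_t$. So it suffices to show, for fixed $x$ and in the sense of distributions in $t$, that
\begin{align}\label{2.3}
\partial_t\int_0^\infty m(s)V(H(t),H(t-s))\dif s\le\int_0^\infty m(s)D_1V(H(t),H(t-s))\dif s:H_t(t)-m(t)V(H(t),0).
\end{align}
First let $m$ be the indicator function of $(0,h)$. Since $V(H,H)=0$, the locally Lipschitz function $t\mapsto\int_{t-h}^tV(H(t),H(s))\dif s$ has the derivative
\[
\int_{t-h}^tD_1V(H(t),H(s))\dif s:H_t(t)-V(H(t),H(t-h)).
\]
The last term is nonpositive, and it equals $-V(H(t),0)$ for $t<h$. This is \eqref{2.3}. A general kernel \eqref{1.3} can be written as $m=\int_0^\infty\mathbf 1_{\{m>\lambda\}}\dif\lambda$, and each set $\{m>\lambda\}$ is empty or a bounded interval starting at $0$. As \eqref{2.3} is linear in $m$, it follows by integration in $\lambda$.
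\end{proof}

The next lemma is the step in which the continuity of strain and velocity is essential. It gives the exact speed $c$, however large the solution may be elsewhere.

\begin{lemma}\label{le2.2}
Let $u$ be an admissible solution on $[0,T)$, and let $\nabla u_0$ and $u_1$ vanish for $|x-x_0|\le R_0$. Then $H$ and $v$ vanish for $|x-x_0|\le R_0-ct$, $0\le t<T$.
\end{lemma}
\begin{proof}
Fix $c'>c$. There is $r>0$ such that the ball $\{|H|\le r\}$ lies in $\Oo$ and
\begin{align}\label{2.4}
\big(D^2W_e(H)+a_0D_1^2V(H,H')\big)[\xi\otimes\nu,\xi\otimes\nu]\le c'^2\qquad\text{for }|H|,|H'|\le r,\ |\xi|=|\nu|=1.
\end{align}
Consider a point $(x,t)$ at which
\begin{align}\label{2.5}
|v(x,t)|\le c'r/2\qquad\text{and}\qquad|H(x,s)|\le r/2\quad\text{for all }s\le t.
\end{align}
The function
\[
f(Z):=W_e(H(t)+Z)+\int_0^\infty m(s)V(H(t)+Z,H(t-s))\dif s,\qquad|Z|\le r/2,
\]
is nonnegative, with $f(0)=\Psi$ and $Df(0)=S$. Taylor's formula and \eqref{2.4} yield, for every unit vector $\nu$,
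\[
0\le f\Big(-\frac{v\otimes\nu}{c'}\Big)\le\Psi-\frac{v\cdot S\nu}{c'}+\frac12|v|^2 .
\]
Thus \eqref{2.5} implies $v\cdot S\nu\le c'e$.

Let $\mathcal C:=\{(x,t):|x-x_0|\le R_0-c't\}$, and let $t_1\ge0$ be the supremum of the times up to which $(H,v)$ vanishes on $\mathcal C$. Suppose $t_1<\min\{T,R_0/c'\}$. The cone contains the vertical segment below each of its points. By uniform continuity, \eqref{2.5} therefore holds on $\mathcal C\cap\{t\le t_2\}$ for some $t_2>t_1$. Integrating \eqref{1.10} over the cone, we get for $t\le t_2$
\[
\int_{|x-x_0|\le R_0-c't}e\dif x\le\int_0^t\int_{|x-x_0|=R_0-c's}(v\cdot S\nu-c'e)\dif\sigma\dif s\le0 .
\]
Hence $v=0$ on $\mathcal C\cap\{t\le t_2\}$. So $u$ is constant and $H=0$ there, which contradicts the definition of $t_1$. Finally let $c'\to c$.
\end{proof}

In one dimension every constant state can serve as the state of rest.

\begin{lemma}\label{le2.3}
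Let $u$ be an admissible solution of \eqref{1.1}, and let $(\bar w,\bar v)\in J\times\R$. Then $u-\bar wx-\bar vt$ is an admissible solution for the laws $\varphi(\bar w+\cdot)-\varphi(\bar w)$ and $\psi(\bar w+\cdot)-\psi(\bar w)$. Its stress and energy density are
\begin{align}\label{2.6}
\tilde S=S-\varphi(\bar w)+A(t)\psi(\bar w),\qquad
\tilde e=\tfrac12(v-\bar v)^2+W(w|\bar w)-A(t)\Pi(w|\bar w)+M\ge0 .
\end{align}
\end{lemma}
\begin{proof}
The new laws satisfy \eqref{1.4}. The formulas \eqref{2.6} follow from $S=\varphi(w)-m*\psi(w)$ and \eqref{2.1}, and $\tilde e\ge0$ because $W-A(t)\Pi$ is convex. The function $\bar S(t):=\varphi(\bar w)-A(t)\psi(\bar w)$ does not depend on $x$, so the equation of motion is preserved. Moreover,
\[
\tilde e=e-\bar vv+\tfrac12\bar v^2-\bar S(t)(w-\bar w)-W(\bar w)+A(t)\Pi(\bar w).
\]
Using $w_t=v_x$, $v_t=S_x$ and \eqref{1.10}, we obtain
\[
\tilde e_t-\big(\tilde S(v-\bar v)\big)_x=e_t-(Sv)_x+m(t)\big(\Pi(\bar w)+\psi(\bar w)(w-\bar w)\big)\le-m(t)\Pi(w|\bar w).\qedhere
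\]
\end{proof}

For $n\ge2$ the energy $W$ need not be convex. As a substitute we use an inequality of G{\aa}rding type, cp.\ \cite{KS} for such inequalities in relative energy estimates. It rests on the rigidity theorem of Friesecke, James and M\"uller \cite[Thm.~3.1]{FJM}: for a bounded Lipschitz domain $U\subset\R^n$, $n\ge2$, there is $C(U)$ such that for each $y\in H^1(U;\R^n)$ some $Q\in SO(n)$ satisfies
\begin{align}\label{2.7}
\|\nabla y-Q\|_{L^2(U)}\le C(U)\,\|\dist(\nabla y,SO(n))\|_{L^2(U)}.
\end{align}

\begin{lemma}\label{le2.4}
Let $n\ge2$ and assume \eqref{1.15}. There are $\delta_0,\mu_0>0$ such that $\{|H|\le\delta_0\}\subset\Oo$ and
\[
\int_{B_R}W(\bar H+\nabla\zeta\,|\,\bar H)\dif x\ge\mu_0\int_{B_R}|\nabla\zeta|^2\dif x
\]
for every ball $B_R$, every continuous matrix field with $|\bar H|\le\delta_0$, and every $\zeta\in H^1_0(B_R;\R^n)$ with $\bar H+\nabla\zeta\in\Oo$ almost everywhere.
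\end{lemma}
\begin{proof}
By scaling we may take $R=1$. Let $d(Z):=\dist(I+Z,SO(n))$. We extend $\zeta$ by zero and apply \eqref{2.7} to $y=x+\zeta$ on $B_2$. Since $\nabla y=I$ on $B_2\setminus B_1$, we get $|I-Q|\le C\|d(\nabla\zeta)\|_{L^2}$, and therefore
\begin{align}\label{2.8}
\|\nabla\zeta\|_{L^2}\le C\|d(\nabla\zeta)\|_{L^2}.
\end{align}
Fix $r>0$ with $\{|H|\le2r\}\subset\Oo$, and let $\delta_0\le r$. For $|Z|\le r$, Taylor's formula gives
\[
W(\bar H+Z|\bar H)-W(Z)=\int_0^1(1-s)\big(D^2W(\bar H+sZ)-D^2W(sZ)\big)[Z,Z]\dif s .
\]
For $|Z|>r$ we use $d(\bar H+Z)^2\ge\frac12d(Z)^2-\delta_0^2$, $W(\bar H)\le C\delta_0^2$ and $|DW(\bar H)|\le C\delta_0$. In both cases \eqref{1.15} implies
\[
W(\bar H+Z|\bar H)\ge\tfrac\mu2d(Z)^2-\omega(\delta_0)|Z|^2,
\]
where $\omega(\delta_0)\to0$ as $\delta_0\to0$. Together with \eqref{2.8} this proves the lemma.
\end{proof}

\section{Blow-up in one dimension: proof of Theorem \ref{th1.1}}
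\emph{Part} (i). We apply Lemma \ref{le2.3} with $(\bar w,\bar v)=(w_\pm,v_\pm)$, and then Lemma \ref{le2.2}. This gives
\begin{align*}
(w,v)&=(w_-,v_-)\quad\text{for }-L+c_-t\le x\le-c_-t,\\
(w,v)&=(w_+,v_+)\quad\text{for }\ell+c_+t\le x\le\ell+L-c_+t.
\end{align*}
Since $2c_\pm T\le L$, the fronts $x_-(t):=-c_-t$ and $x_+(t):=\ell+c_+t$ lie in these sets for $t<T$, and so do the vertical segments below them.

From now on let $\tilde e$ and $\tilde S$ be given by \eqref{2.6} with $(\bar w,\bar v)=(w_*,v_*)$. We consider the averaged quantity
\[
E(t):=\int_{x_-(t)}^{x_+(t)}\tilde e(x,t)\dif x\ge0,\qquad E(0)=E_0 .
\]
Integrating the energy inequality for $\tilde e$ between the fronts, we obtain
\begin{align}\label{3.1}
E(t)\le E_0+\sum_\pm\int_0^t\Big(c_\pm\tilde e\pm\tilde S\,(v-v_*)\Big)(x_\pm(s),s)\dif s .
\end{align}
At the point $(x_\pm(s),s)$ the strain has been equal to $w_\pm$ during the whole interval $[0,s]$, so that $M=0$. With $d_\pm:=w_*-w_\pm$ and \eqref{1.11}, we have at this point
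\begin{align*}
\pm(v-v_*)&=c_\pm d_\pm,\\
\tilde S&=-\big(\varphi(w_*)-\varphi(w_\pm)\big)+A(s)\big(\psi(w_*)-\psi(w_\pm)\big),\\
\tilde e&=\tfrac12c_\pm^2d_\pm^2+W(w_\pm|w_*)-A(s)\Pi(w_\pm|w_*).
\end{align*}
The identity $f(a|b)+f(b|a)=(a-b)(f'(a)-f'(b))$, applied to $W$ and to $\Pi$, now yields
\[
c_\pm\tilde e\pm\tilde S\,(v-v_*)=c_\pm\Big(\tfrac12c_\pm^2d_\pm^2-W(w_*|w_\pm)+A(s)\Pi(w_*|w_\pm)\Big).
\]
The sum of these two expressions is $-\Gamma+\Lambda A(s)$. So \eqref{1.13} follows from \eqref{3.1} and $E(t)\ge0$.

\smallskip
\emph{Part} (ii). Choose $\bar w\in J$ with $\varphi''(\bar w)\ne0$, and let $\bar c:=\sqrt{\varphi'(\bar w)}$. If $w_*$ is close to $\bar w$ and $(w_*-\bar w)\varphi''(\bar w)>0$, then
\begin{align}\label{3.2}
W(w_*|\bar w)>\tfrac12\bar c^2(w_*-\bar w)^2 .
\end{align}
The rest of the argument uses only \eqref{3.2}. We set
\[
w_\pm:=\bar w,\qquad v_\pm:=\pm\bar c\,(w_*-\bar w),\qquad L:=2\bar cT.
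\]
Then \eqref{1.11} holds with $v_*=0$, and $\Gamma>0$. Since $m$ is integrable, there is $t_1\in(0,T)$ with $\Lambda A(t_1)\le\Gamma/2$. We fix $\ell>0$ so small that
\begin{align}\label{3.3}
\ell\,\Big(\tfrac12v_+^2+W(\bar w|w_*)\Big)<\tfrac12\Gamma t_1 .
\end{align}
Take $u_1\in C_c^\infty(\R)$ with $|u_1|\le|v_+|$ which equals $v_-$ on $[-L,0]$ and $v_+$ on $[\ell,\ell+L]$. Take $u_0\in C_c^\infty(\R)$ with $u_0'(\R)\subset J$ and $u_0'=\bar w$ on $[-L,\ell+L]$. This is possible because $J$ is an open interval containing $0$ and $\bar w$.

By \eqref{3.3} we have $E_0<\frac12\Gamma t_1$, so \eqref{1.13} fails at $t=t_1$. Hence there is no admissible solution on $[0,T)$. If \eqref{3.2} holds for $\bar w=0$ and arbitrarily small $w_*$, as it does when $\varphi''(0)\neq0$, we may take $u_0=0$, and $|u_1|\le\bar c|w_*|$ is arbitrarily small. \hfill$\Box$

\section{Gradient catastrophe: proof of Theorem \ref{th1.2}}
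Here \eqref{1.4} means $a_0\le1$. By Bernstein's theorem, $m(t)=\int_{(0,\infty)}e^{-\lambda t}\dif\omega(\lambda)$ with a positive measure $\omega$. Hence
\[
1-\hat m(p)=1-a_0+\int_{(0,\infty)}\frac{p}{p+\lambda}\,\frac{\dif\omega(\lambda)}{\lambda}
\]
is a complete Bernstein function which tends to $1$ as $p\to\infty$. We use two facts from \cite[Ch.~7]{SSV}. The square root of a complete Bernstein function is again one. The reciprocal of a nonzero complete Bernstein function is a Stieltjes function, that is, the sum of a nonnegative constant and the Laplace transform of a locally integrable, completely monotone function.

Consequently there are completely monotone $\rho,k\in L^1_{loc}([0,\infty))$ with $1+\hat\rho=(1-\hat m)^{-1}$ and $1+\hat k=(1-\hat m)^{-1/2}$. In terms of operators,
\begin{align}\label{4.1}
(1+\rho\,*)(1-m\,*)=1,\qquad(1+k\,*)^2=1+\rho\,*.
\end{align}
The passage to $\rho$ is MacCamy's transformation \cite{Mac}, and the square root is familiar from the linear theory \cite[\S4]{Pr}. By \eqref{4.1}, equation \eqref{1.1} is equivalent to
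\begin{align}\label{4.2}
w_t=v_x,\qquad\partial_t(v+\rho*v)=\varphi(w)_x+g,
\end{align}
with $g=\rho(t)u_1(x)$. Note that $\varphi'\ge\varphi'(0)>0$. We start with the local theory, cp.\ \cite{HR86}, in a form which yields a continuation criterion.

\begin{lemma}\label{le4.1}
Let $(w_0,v_0)\in H^3$ and $g\in L^1_{loc}([0,\infty);H^3)$. Then \eqref{4.2} has a unique solution with these data in $L^\infty(0,\tau;H^3)\cap C([0,\tau];H^2)$, where $\tau\in(0,1]$ depends only on a bound for $\|(w_0,v_0)\|_{H^3}+\|g\|_{L^1(0,1;H^3)}$. The $H^3$-norm of a solution stays bounded on every bounded interval $[0,T)$ on which $w,w_x,v_x$ are bounded.
\end{lemma}
\begin{proof}
The kernel $\rho_\eps:=\rho(\cdot+\eps)$ is smooth up to $0$. For a continuous function $f(t)$ one computes
\[
2f\,\partial_t(\rho_\eps*f)=\partial_t(\rho_\eps*f^2)+\rho_\eps(t)f^2-\int_0^t\rho_\eps'(s)\big(f(t)-f(t-s)\big)^2\dif s .
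\]
Hence
\begin{align}\label{4.3}
\int_0^tf\,\partial_s(\rho_\eps*f)\dif s\ge0 .
\end{align}
If $f$ is absolutely continuous, we can let $\eps\to0$, so \eqref{4.3} also holds for $\rho$. For a solution in the stated class, $v+\rho*v$ is absolutely continuous with values in $H^2$, and by \eqref{4.1} so is $v$.

The memory term commutes with $\partial_x$ and with mollification in $x$. By \eqref{4.3} it can therefore be dropped from the usual time-integrated energy estimates for the symmetrizable system $w_t=v_x$, $v_t=\varphi'(w)w_x+g$, see \cite[Ch.~2]{Ma}. For
\[
N^2:=\sum_{j=0}^3\int_\R\Big(\varphi'(w)(\partial_x^jw)^2+(\partial_x^jv)^2\Big)\dif x
\]
these estimates read
\begin{align}\label{4.4}
N(t)^2\le N(0)^2+C\int_0^t\Big(\|(w_x,v_x)\|_{L^\infty}N^2+\|g\|_{H^3}N\Big)\dif s,
\end{align}
where $C$ depends only on a bound for $|w|$. This gives the last assertion. The corresponding $L^2$-estimate for the difference of two solutions gives uniqueness.

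For existence we replace $\rho$ by $\rho_\eps$ on the left of \eqref{4.2}. Then $\partial_t(\rho_\eps*v)=\rho_\eps(0)v+\rho_\eps'*v$ is a linear term of order zero, and the standard iteration for symmetric hyperbolic systems applies. Estimate \eqref{4.4} holds uniformly in $\eps$. So the solutions $(w^\eps,v^\eps)$ exist and are bounded in $H^3$ on an interval $[0,\tau]$ as described.

By the equations, $w^\eps$ and $v^\eps+\rho_\eps*v^\eps$ are equicontinuous with values in $H^2$. The same is true of $\rho_\eps*v^\eps$, because $\rho_\eps\to\rho$ in $L^1(0,1)$. Hence a subsequence converges in $C([0,\tau];H^2_{loc})$ to a solution in the stated class.
\end{proof}

Let $(w,v)$ be the maximal solution, on $[0,T_*)$, for the data $(u_0',u_1)$ and $g=\rho u_1$. Put $u:=u_0+\int_0^tv\dif s$. By \eqref{4.1} we have $v_t=(1-m\,*)\varphi(w)_x$, so $u$ is a $C^2$-solution of \eqref{1.1}. By Lemmas \ref{le2.1} and \ref{le2.2}, it has bounded support on bounded time intervals.

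Let $\Phi(w):=\int_0^w\sqrt{\varphi'}$. The sublevel sets of $|\Phi(w)|+|v|$ are the classical invariant regions for elasticity with artificial viscosity \cite{CCS,Di83}, see also \cite{NRT} for regular kernels. They become available here because the square root in \eqref{4.1} distributes the memory equally over both equations.

\begin{lemma}\label{le4.2}
Let $z:=v+k*v$ and $h:=k+k*k$. Then, for $0\le t<T_*$,
\begin{align}\label{4.5}
|\Phi(w)|+|z|\le\sup_\R\big(|\Phi(u_0')|+|u_1|\big)+\|u_1\|_{L^\infty}\int_0^th(s)\dif s .
\end{align}
\end{lemma}
\begin{proof}
We have $z_t=v_t+k*v_t+k(t)u_1$. So $U:=(w,z)$ is continuous for $t\ge0$, of class $C^1$ for $t>0$, and $U_t$ is integrable at $t=0$. By \eqref{4.1},
\begin{align}\label{4.6}
w_t+k*w_t=z_x,\qquad z_t+k*z_t=\varphi'(w)w_x+h(t)u_1 .
\end{align}
The function $\Theta(U):=|\Phi(w)|+|z|$ is convex, because $w\varphi''(w)\ge0$.

Let $\beta(t)$ be the right-hand side of \eqref{4.5} plus $\eps(1+t)$, where $\eps>0$. Suppose that $\Theta(U)$ reaches $\beta$ for the first time at $(x_0,t_0)$. Then $t_0>0$. Choose signs $s_1,s_2\in\{\pm1\}$ such that
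\[
r(U):=s_1\Phi(w)+s_2z
\]
agrees with $\Theta$ at $U^0:=U(x_0,t_0)$. Since $r\le\Theta$ everywhere, we have
\begin{align}\label{4.7}
r(U)_x=0,\qquad r(U)_t\ge\beta'(t_0)\qquad\text{at }(x_0,t_0).
\end{align}
For the same reason $\xi:=Dr(U^0)$ is a subgradient of the convex function $\Theta$ at $U^0$. As $\beta$ is increasing, it follows that
\[
\xi\cdot\big(U^0-U(x_0,s)\big)\ge\Theta(U^0)-\Theta(U(x_0,s))\ge0\qquad\text{for }0\le s\le t_0 .
\]
We integrate by parts, using $sk(s)\to0$ as $s\to0$, and obtain
\[
\xi\cdot(k*U_t)(x_0,t_0)=k(t_0)\,\xi\cdot\big(U^0-U(x_0,0)\big)-\int_0^{t_0}k'(s)\,\xi\cdot\big(U^0-U(x_0,t_0-s)\big)\dif s\ge0 .
\]
Multiplying \eqref{4.6} by $\xi=(s_1\sqrt{\varphi'(w)},s_2)$, we conclude that
\[
r(U)_t\le s_1s_2\sqrt{\varphi'(w)}\;r(U)_x+h(t_0)\|u_1\|_{L^\infty}\qquad\text{at }(x_0,t_0).
\]
This contradicts \eqref{4.7}, because $\beta'=h\|u_1\|_{L^\infty}+\eps$. Now let $\eps\to0$.
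\end{proof}

We have $|w|\le|\Phi(w)|/\sqrt{\varphi'(0)}$ and $v=(1-m\,*)(1+k\,*)z$. So Lemma \ref{le4.2} gives, for every $T<\infty$,
\begin{align}\label{4.8}
|w|+|v|\le C(T)\big(\|\Phi(u_0')\|_{L^\infty}+\|u_1\|_{L^\infty}\big)\qquad\text{for }t<\min\{T,T_*\},
\end{align}
with $C(T)$ independent of the data.

Suppose that $T_*<\infty$ and that \eqref{1.14} fails. By \eqref{4.8} and Lemma \ref{le4.1}, $(w,v)$ is bounded in $H^3$ on $[0,T_*)$. If we restart \eqref{4.2} at a time $t_0<T_*$, the past appears in the forcing term
\[
g(t)=\rho(t)u_1-\int_0^{t_0}\rho'(t-s)v(s)\dif s,\qquad t>t_0 .
\]
It satisfies $\|g(t)\|_{H^3}\le C\rho(t-t_0)$, uniformly in $t_0$. Lemma \ref{le4.1} thus extends the solution to $[0,t_0+\tau]$ with $\tau$ independent of $t_0$, contradicting the maximality of $T_*$. This proves \eqref{1.14}.

Finally, the hardening condition implies \eqref{3.2} for $\bar w=0$ and every $w_*\ne0$. The construction in Section 3, with $T=1$, gives data with $u_0=0$, arbitrarily small $\|u_1\|_{L^\infty}$, and $T_*\le1$. By \eqref{4.8} we can achieve $|w|+|v|\le\delta$. \hfill$\Box$

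\section{Blow-up in several dimensions: proof of Theorem \ref{th1.3}}
The function $\ell^{-1}u(\ell x,\ell t)$ is an admissible solution for the kernel $\ell m(\ell\,\cdot)$. This kernel has the same mass $a_0$, and its primitive is $A(\ell\,\cdot)$. It is therefore enough to treat $\ell=1$, with constants which depend on the kernel only through $a_0$.

We first choose $\bar u$ and $\bar v$. Take $b,\nu$ as in \eqref{1.17} with $(2+c)|b|\le\min\{\delta,\delta_0\}$, where $\delta_0$ comes from Lemma \ref{le2.4}. Let $\chi\in C^\infty(\partial B;[0,1])$ be sufficiently close in $L^1$ to the indicator function of a small cap around $\nu$. Then
\begin{align}\label{5.1}
\kappa:=c\int_{\partial B}\Big(W(\chi\,b\otimes x)-\tfrac12c^2\chi^2|b|^2\Big)\dif\sigma>0 .
\end{align}
Here $c>0$ by \eqref{1.15}. Let $\theta$ be smooth and supported near $1$, with $\theta(1)=0$, $\theta'(1)=1$ and $|\theta'|\le1$. We put
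\[
\bar u(x):=\theta(|x|)\,\chi(x/|x|)\,b .
\]
If the support of $\theta$ is short enough, then $|\nabla\bar u|\le2|b|$ on $\R^n$. Next we fix $X\in C_c^\infty(\R^n;\R^n)$ with $|X|\le c|b|$ and $X=-c\chi b$ on $\partial B$, and we define $\bar v(x):=X(x+\bar u(x))$. Thus
\begin{align}\label{5.2}
\bar u=0,\qquad\nabla\bar u=\chi\,b\otimes x,\qquad\bar v=X=-c\chi b\qquad\text{on }\partial B .
\end{align}

The function $\bar u\mathbf 1_B$ is Lipschitz continuous. Let $u_0$ be a fine mollification of $\lambda(\bar u\mathbf 1_B)(\cdot/\lambda)$, with $\lambda<1$ close to $1$, and let $u_1$ be obtained by cutting off $\bar v$ near $\partial B$. These data lie in $C_c^\infty(B)$, satisfy $|\nabla u_0|+|u_1|\le(2+c)|b|\le\delta$, and make $\eps$ arbitrarily small. This is the last assertion of the theorem.

Now let $u$ be any admissible solution whose data vanish outside $B$. We write
\[
R=R(t):=1+ct,\qquad y:=x+u,\qquad\bar H(x,t):=(\nabla\bar u)(x/R),\qquad\Sigma:=DW(\bar H).
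\]
By Lemma \ref{le2.2}, $u$, $H$, $v$, $S$ and $\Psi$ vanish for $|x|\ge R(t)$. By \eqref{1.10},
\begin{align}\label{5.3}
E(t):=\int_{B_R}e\dif x\le E(0).
\end{align}
Our averaged quantity is
\begin{align}\label{5.4}
G(t):=\int_{B_R}\Big(\tfrac12|X(y)|^2-X(y)\cdot v-W(\bar H)-\Sigma:(H-\bar H)\Big)\dif x .
\end{align}
The momentum is weighted at the present position $y$ of a particle. In this way only the Kirchhoff stress $SF^T$, which is controlled by \eqref{1.16}, will appear in $G'$. By \eqref{2.1},
\begin{align}\label{5.5}
P(t):=\int_{B_R}\Big(\tfrac12|v-X(y)|^2+W(H|\bar H)+M\Big)\dif x=E(t)+G(t)+A(t)\int_{B_R}V(H,0)\dif x .
\end{align}
The function $u-R\,\bar u(\cdot/R)$ vanishes on $\partial B_R$ and has gradient $H-\bar H$. So Lemma \ref{le2.4} gives
\begin{align}\label{5.6}
\int_{B_R}W(H|\bar H)\dif x\ge\mu_0\int_{B_R}|H-\bar H|^2\dif x .
\end{align}
In particular, $P$ is a sum of three nonnegative integrals.

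\begin{lemma}\label{le5.1}
$G$ is of class $C^1$. There is $\eta\in(0,1]$, independent of the solution and depending on the kernel only through $a_0$, such that
\[
t+A(t)+P(t)\le\eta\qquad\text{implies}\qquad G'(t)\le-\kappa/2 .
\]
\end{lemma}
\begin{proof}
Testing \eqref{1.5} with the $C^1$-function $X(y)$, we get
\[
\frac{\mathrm d}{\mathrm dt}\int X(y)\cdot v\dif x=\int\nabla X(y):\big(v\otimes v-SF^T\big)\dif x .
\]
Since $u$ has compact support in $x$ and $\Sigma\in C^1$, we also have
\[
\frac{\mathrm d}{\mathrm dt}\int\Sigma:H\dif x=\int\big(\Sigma_t:H-v\cdot\di\Sigma\big)\dif x .
\]
Let $\Sigma_0:=DW(\nabla\bar u)$ and $Y:=\Sigma_0:\nabla\bar u-W(\nabla\bar u)$. The terms in \eqref{5.4} which do not contain $u$ add up to $R^n\int_BY\dif x$. Therefore
\begin{align}\label{5.7}
G'(t)={}&\int_{B_R}\Big(\nabla X(y):\big(SF^T+(X(y)-v)\otimes v\big)+v\cdot\di\Sigma-\Sigma_t:H\Big)\dif x\nonumber\\
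&+\frac c2\int_{\partial B_R}|X|^2\dif\sigma+ncR^{n-1}\int_BY\dif x .
\end{align}

Consider any sequence of kernels of mass $a_0$, of solutions and of times along which $t+A(t)+P(t)\to0$. It suffices to show that $G'(t)\to-\kappa$ along a subsequence. We omit the index. From \eqref{5.5}, \eqref{5.6} and Poincar\'e's inequality we obtain
\[
u\to\bar u\mathbf 1_B\ \text{ in }H^1(\R^n),\qquad v\to\bar v\mathbf 1_B\ \text{ in }L^2,\qquad M\to0\ \text{ in }L^1,
\]
and then $\int W(H)\dif x\to\int_BW(\nabla\bar u)\dif x$. Along a subsequence, $u$ and $H$ converge almost everywhere. Since $W\ge0$, Scheff\'e's lemma shows that $W(H)$ converges in $L^1$. By \eqref{1.16} and \eqref{2.2},
\[
|DW(H)F^T|\le K\big(1+a_0+W(H)\big),\qquad
\big|(S-DW(H))F^T\big|\le K\Big(M+A(t)\big(2+V(H,0)\big)\Big).
\]
Here $a_0V(H,0)\le W(H)$, and the left-hand sides vanish outside $B_R$. Vitali's theorem now yields
\[
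SF^T\to\Sigma_0(I+\nabla\bar u)^T\mathbf 1_B\qquad\text{in }L^1 .
\]

So we can pass to the limit in \eqref{5.7}. We have $\nabla X(x+\bar u)(I+\nabla\bar u)=\nabla\bar v$, and $\Sigma_t(\cdot,0)=-c\,(x\cdot\nabla)\Sigma_0$, and $((x\cdot\nabla)\Sigma_0):\nabla\bar u=x\cdot\nabla Y$. Hence the limit of $G'(t)$ equals
\begin{align*}
&\int_B\Big(\nabla\bar v:\Sigma_0+\bar v\cdot\di\Sigma_0+c\,x\cdot\nabla Y+ncY\Big)\dif x+\frac c2\int_{\partial B}|X|^2\dif\sigma\\
&\qquad=\int_{\partial B}\Big(\bar v\cdot\Sigma_0x+cY+\frac c2|X|^2\Big)\dif\sigma .
\end{align*}
By \eqref{5.2} we have $\bar v\cdot\Sigma_0x+cY=-cW(\chi\,b\otimes x)$ and $|X|^2=c^2\chi^2|b|^2$ on $\partial B$. In view of \eqref{5.1}, the limit is $-\kappa$.
\end{proof}

We can now finish the proof. Let $\eps+A(1)\le\eps_0\le\min\{1,a_0/2\}$. By \eqref{5.6} at $t=0$, both parts of the integral \eqref{1.18} are nonnegative, and $\|u_0-\bar u\|_{H^1(B)}^2\le C\eps$. Since $X$ is Lipschitz continuous, this gives
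\[
P(0)\le C\eps,\qquad E(0)\le C .
\]
For $t\le1$ we have $\Psi\ge\frac12a_0V(H,0)$ by \eqref{2.1}, so $\int V(H,0)\dif x\le C$ by \eqref{5.3}. Combining \eqref{5.3} and \eqref{5.5}, we find a constant $C_1\ge1$ such that
\begin{align}\label{5.8}
0\le P(t)\le q(t):=C_1\big(\eps+A(1)\big)+G(t)-G(0)\qquad\text{for }t<\min\{T,1\}.
\end{align}
We decrease $\eps_0$ so that $C_1\eps_0<\eta/3$ and $2C_1\eps_0/\kappa<\eta/3$. Then $q(0)<\eta/3$ and $A(1)<\eta/3$.

Let $t<\min\{T,\eta/3\}$. As long as $q(t)\le\eta/3$, Lemma \ref{le5.1} gives $q'(t)\le-\kappa/2$. Hence $q$ decreases on this whole interval, and \eqref{5.8} implies
\[
\tfrac12\kappa t\le C_1\big(\eps+A(1)\big)\qquad\text{for all }t<\min\{T,\eta/3\}.
\]
By the choice of $\eps_0$ this forces $T\le2C_1(\eps+A(1))/\kappa$, which is \eqref{1.19} for $\ell=1$. \hfill$\Box$

\begin{remark}
Only the instantaneous energy has to be coercive, so fluids are included. Let $\Oo=\{\det F>0\}$, $j=\det F$, $\gamma>1$ and $Q=F(I+H')^{-1}$, and put
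\[
W_e(H)=\frac{j^{1-\gamma}-1}{\gamma-1}+j-1,\qquad V(H,H')=\tfrac12|Q|^2-\tfrac n2-\ln\det Q .
\]
This is a compressible version of Lodge's rubberlike liquid, which for exponential $m$ is an upper-convected Maxwell fluid. Applying $\frac12\lambda^2-\frac12-\ln\lambda\ge\frac12(\lambda-1)^2$ to the singular values of $Q$, we get $V\ge\frac12\dist^2(Q,SO(n))$, and hence \eqref{1.15}. The identities $DW_eF^T=(j-j^{1-\gamma})I$ and $D_1V\,F^T=QQ^T-I$ give \eqref{1.16}. Finally, $c^2=\gamma+2a_0$ and
\[
W(s\,\nu\otimes\nu)=\tfrac12c^2s^2-\tfrac16\big(\gamma(\gamma+1)+2a_0\big)s^3+O(s^4),
\]
so \eqref{1.17} holds.
\end{remark}

\section{Remark on strong waves}
The data constructed so far have small amplitude but vary on a short scale. For strong waves no steepness is needed. Since $A\le a_0$, letting $L\to\infty$ in Theorem \ref{th1.1}\,(i) gives the following statement.

\begin{corollary}\label{co6.1}
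Assume \eqref{1.3}, \eqref{1.4} and $\Gamma>a_0\Lambda$. Let $(u_0',u_1)$ equal $(w_-,v_-)$ for $x\le0$ and $(w_+,v_+)$ for $x\ge\ell$, with arbitrary $\ell>0$ and an arbitrary transition in between. Then an admissible solution of \eqref{1.1}, \eqref{1.2} can exist on $[0,T)$ only if
\[
T\le\frac{E_0}{\Gamma-a_0\Lambda}.
\]
\end{corollary}

This bound is the same for all kernels of mass $a_0$. In particular, it is uniform in the relaxation time $\tau$ for the family $\tau^{-1}m(t/\tau)$. For example, if $\varphi(w)=\psi(w)=w+w^3$, $a_0<1$ and $u_0=0$, then the corollary applies to every such initial velocity with $(v_+-v_-)^2>8a_0/(1-a_0)$.

Two questions are not decided here. Outside the class of Theorem \ref{th1.2}, we have not shown that the strain stays in a compact subset of the state space up to the time of breakdown. Moreover, our method says nothing about the non-integrable kernels of \cite{HR88}, for which the instantaneous modulus and the speed of propagation are infinite.

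\end{document}
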